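\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{fact}[Theorem]{Fact}
\newtheorem{notation}[Theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\oM}{\overline{\mathsf M}}
\newcommand{\oD}{\overline{\mathsf D}}
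\newcommand{\tH}{\widetilde H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\title{Triality of Refined Little String Partition Functions\\ and Intertwining Operators of the Ding--Iohara--Miki Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the refined topological vertex partition function of a hexagonal web on a torus is independent of the preferred direction. For the $(N,M)$-web this identifies the elliptic Nekrasov series of the circular quivers $U(N)^M$, $U(M)^N$ and $U(NM/d)^d$, $d=\gcd(N,M)$, with all K\"ahler parameters and both equivariant parameters free. This is the triality conjectured by Bastian, Hohenegger, Iqbal and Rey, and it contains the $T$-duality of little string partition functions of type $A$. We deduce the conjecture of Hohenegger, Iqbal and Rey that, up to flops, the partition function depends only on $NM$ and $\gcd(N,M)$. The proof writes the partition function as a trace of intertwiners of the Ding--Iohara--Miki algebra and rotates the coproduct through the rational slopes until the duality becomes manifest.
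\end{abstract}

\noindent\emph{Key words:} Nekrasov partition function; refined topological vertex; little string; Ding--Iohara--Miki algebra

\noindent\emph{2020 Mathematics Subject Classification:} 33D52; 81R10; 14N35

\section{Introduction}

Let $L\subset\Z^2$ be a subgroup of finite index, let $G=\Z^2/L$, and let $(r,s)$ be a basis of $\Z^2$. Denote by $N_r$ the order of $r$ in $G$. The refined little string partition function \cite{HIV,HI,BHIR1} with preferred direction $r$ is the elliptic Nekrasov series
\begin{equation}\label{eq:Z}
Z_L(r,s)=Z_L^{\rm pert}(r,s)\sum_{\lambda\colon G\to\mathsf P}\ \prod_{x\in G}\Bigg[\Big(\frac{Q_2(x-s)}{\gamma}\Big)^{|\lambda_x|}
\prod_{j=0}^{N_r-1}\frac{\Theta_{\lambda_x,\lambda_{x+s+jr}}\big(\gamma Q(x,x+s+jr);P\big)}{\Theta_{\lambda_x,\lambda_{x+jr}}\big(Q(x,x+jr);P\big)}\Bigg].
\end{equation}
Here $\mathsf P$ is the set of partitions, $\gamma=(qt)^{-1/2}$, and $\Theta_{\lambda\mu}$ is the elliptic Nekrasov factor \eqref{eq:Theta}. The series belongs to a circular quiver with $|G|/N_r$ nodes $U(N_r)$. Our aim is to determine how it depends on the basis $(r,s)$. The parameters are as follows, and the remaining symbols are collected at the end of this section.

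\begin{Definition}\label{def:param}
Let $I$ be the augmentation ideal of the group ring $\Z[\Z^2]=\bigoplus_x\Z[x]$, and let $I_L$ be the ideal generated by $[x]-1$, $x\in L$. Put $H_L=I^2/I_LI^2$, and write $Q^\beta$ for the monomial attached to $\beta\in H_L$. Set
\begin{gather*}
Q_1(x)=Q^{[x](1-[r])([s]-[r])},\qquad Q_2(x)=Q^{[x](1-[s])([r]-[s])},\qquad Q_3(x)=Q^{[x](1-[r])(1-[s])},\\
Q(x,x')=Q^{(1-[r])([x]-[x'])},\qquad P=Q(x,x+N_rr).
\end{gather*}
The monomial $P$ is independent of $x$. The perturbative factor is
\begin{multline*}
Z_L^{\rm pert}(r,s)=(P;P)_\infty^{-|G|/N_r}\Exp\Bigg[\frac1{\gamma\sM}\sum_{x\in G}\bigg(Q(x,x+s)\\
+\sum_{j\ge1}\Big(Q(x,x+s+jr)+Q(x,x-s+jr)-(\gamma+\gamma^{-1})Q(x,x+jr)\Big)\bigg)\Bigg].
\end{multline*}
\end{Definition}

The $Q_i(x)$, $x\in G$, are the K\"ahler parameters of the $3|G|$ edges of the web dual to the triangulation of $\mathbb R^2/L$ by segments of directions $r$, $s$, $r-s$. They generate $H_L$ and satisfy the hexagon relations
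\begin{equation}\label{eq:hex}
Q_1(x)Q_3(x+r)=Q_3(x+s)Q_1(x+s),\qquad Q_2(x)Q_3(x+s)=Q_3(x+r)Q_2(x+r).
\end{equation}
There are no further relations, because $1-[r]$, $1-[s]$ is a regular sequence. The linear map $[ir+js]\mapsto i^2+ij+j^2$ induces a homomorphism $\deg_{r,s}\colon H_L\to\Z$, for which every $Q_i(x)$ has degree $1$. We work in the ring $\cR$ of series $\sum c_\beta Q^\beta$ having finitely many terms below any given degree. All identities in this paper are identities of formal series.

\begin{theorem*}[Theorem~\ref{thm:triality}]
For every $L$ and every basis $(r,s)$,
\[
Z_L(r,s)=Z_L(s,r)=Z_L(r-s,r).
\]
\end{theorem*}

Take $L=L_{N,M}:=N\Z\oplus M\Z$ and the standard basis. The three series are then the horizontal, vertical and diagonal expansions for the Calabi--Yau threefold $X_{N,M}$. Their gauge groups are $U(N)^M$, $U(M)^N$ and $U(NM/d)^d$, where $d=\gcd(N,M)$. The theorem is the triality conjectured by Bastian, Hohenegger, Iqbal and Rey \cite{BHIR2}. Its first equality is the $T$-duality of little string partition functions, which interchanges the elliptic nome and the instanton counting parameter.

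\begin{theorem*}[Theorem~\ref{thm:HIR}]
There is an even function $\Omega_L\colon H_L\to\mathbb Q(q^{1/2},t^{1/2})$ such that, for every basis $(r,s)$,
\[
Z_L(r,s)=\Exp\Bigg[\sum_{\deg_{r,s}\beta>0}\Omega_L(\beta)Q^\beta\Bigg],
\]
and $\Omega_{\phi L}(\phi\beta)=\Omega_L(\beta)$ for all $\phi\in{\rm GL}_2(\Z)$. In particular, the partition functions of $X_{N,M}$ and $X_{N',M'}$ agree, up to a monomial change of variables and finitely many flop factors, whenever $NM=N'M'$ and $\gcd(N,M)=\gcd(N',M')$.
\end{theorem*}

The last statement is the conjecture of Hohenegger, Iqbal and Rey \cite{HIR}.

Some special cases were known. For $qt=1$, independence of the preferred direction follows from the cyclic symmetry of the topological vertex \cite{AKMV}. The refined vertex lacks this symmetry, and the independence was put forward as a conjecture in \cite{IKV,AK}. For $N=M=1$, both theorems follow from Waelder's product formula for the equivariant elliptic genera of Hilbert schemes \cite{Wa}; see also \cite{RW}. Kim, Kim and Lee \cite{KKL} tested the $T$-duality for $M=1$ in low orders. The comparison of $X_{N,M}$ with $X_{NM,1}$ in \cite{BHIR1}, for $d=1$, takes the independence of the preferred direction as given, and Haghighat and Sun \cite{HS} treat the duality at the level of mirror curves. For toric threefolds, independence theorems were obtained from $K$-theoretic Donaldson--Thomas theory in \cite{NO,Ar}, but $X_{N,M}$ is not a toric variety. To our knowledge, no proof of the refined triality was available for any $NM>1$.

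The closest earlier work is that of Fukuda, Ohkubo and Shiraishi. In \cite{FOS1} they proved an $S$-duality formula that changes the preferred direction in a chain of four-valent intertwiners (crosses) of the Ding--Iohara--Miki (DIM) algebra. In \cite{FOS2} they placed such crosses on a cylinder and evaluated the resulting trace with each of the two preferred directions. This gave an elliptic transformation formula for the non-stationary Ruijsenaars function. We take over their idea of obtaining an identity of Nekrasov series by flipping a trace of crosses. However, the $S$-duality formula needs a chain with vacua at both ends, and on a torus every chain is closed.

We therefore perform the flip gradually. The DIM algebra has a coproduct on either side of each rational slope, and the two are related by the exponential of a quadratic expression in a Heisenberg subalgebra. Twisting the cross by these exponentials produces a cross for each slope. A Gaussian computation, in which \eqref{eq:hex} is essential, shows that the trace on the torus does not change when a slope is passed. Halfway between the two preferred directions, the trace takes a form that is symmetric in $r$ and $s$.

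Twisting a coproduct by a partial product of the universal $R$-matrix goes back to Khoroshkin and Tolstoy \cite{KT}. The factorization by slopes is known from \cite{Ne,OS}, and Proposition~\ref{prop:twist} below is a statement of this familiar type. We include a direct proof of the version we need. The relation between the preferred direction and the choice of coproduct is discussed in \cite{AKMMMOZ}, and the idea of treating the preferred direction as a slope that can be varied is due to Nekrasov and Okounkov \cite{NO}.

Section~\ref{sec:DIM} sets up the algebra, its coproducts and the intertwiners. The two theorems are proved in Section~\ref{sec:proofs}, which ends with the explicit identity for $M=1$. Two computations are deferred to Appendix~\ref{sec:app}.

\subsection*{Notation}
The ground field is $\K=\mathbb Q(q^{1/2},t^{1/2})$, and a bar inverts $q^{1/2}$ and $t^{1/2}$. Our $(q,t)$ is the $(q,t^{-1})$ of \cite{AFS,FOS2}. Put
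\[
\gamma=(qt)^{-1/2},\qquad \sM=(1-q)(1-t),\qquad \kappa_n=(1-q^n)(1-t^n)(1-\gamma^{2n}),
\]
so that $\oM=\gamma^2\sM$. We write $(z;P)_\infty=\prod_{j\ge0}(1-zP^j)$ and $\Exp[f]=\exp\sum_{n\ge1}f^{(n)}/n$, where $f^{(n)}$ is obtained by raising every variable to the $n$-th power. The inverse of $\Exp$ is $\Log$. For integers $m_i$ and monomials $w_i\neq1$ we read $\Exp[\sum m_iw_i]$ as $\prod(1-w_i)^{-m_i}$.

A box $(i,j)$ has weight $\chi=q^{j-1}t^{i-1}$, arm $a_\lambda=\lambda_i-j$ and leg $\ell_\lambda=\lambda'_j-i$. Let $\mathsf B_\lambda$ be the sum and $T_\lambda$ the product of the weights of the boxes of $\lambda$. Set $\sD_\lambda=1-\sM\mathsf B_\lambda$ and
\[
\sE_{\lambda\mu}=\frac{1-\sD_\lambda\oD_\mu}{\oM}=qt\,\mathsf B_\lambda+\overline{\mathsf B}_\mu-\sM\mathsf B_\lambda\overline{\mathsf B}_\mu
=\sum_{\square\in\lambda}q^{a_\lambda+1}t^{-\ell_\mu}+\sum_{\square\in\mu}q^{-a_\mu}t^{\ell_\lambda+1}.
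\]
The last equality is the standard one \cite{NY}. Products over $w\in\sE_{\lambda\mu}$ run over these $|\lambda|+|\mu|$ monomials. The middle expression gives
\begin{equation}\label{eq:E}
\overline{\sE_{\lambda\mu}}=\gamma^2\sE_{\mu\lambda},\qquad \prod_{w\in\sE_{\lambda\mu}}\gamma w=\gamma^{|\mu|-|\lambda|}T_\lambda/T_\mu .
\end{equation}
The elliptic Nekrasov factor is
\begin{equation}\label{eq:Theta}
\Theta_{\lambda\mu}(z;P)=\prod_{w\in\sE_{\lambda\mu}}(zw;P)_\infty(P/zw;P)_\infty
=\Exp\Big[-\frac{z\sE_{\lambda\mu}+Pz^{-1}\gamma^2\sE_{\mu\lambda}}{1-P}\Big].
\end{equation}

\section{DIM algebra, coproducts, and cross operators}\label{sec:DIM}

We use the DIM algebra \cite{DI,Mi} in its presentation as the elliptic Hall algebra \cite{BS,Sch}. Bold letters denote vectors of its grading lattice $\Z^2$, which should not be confused with the lattice containing $L$. Put $\langle(a,b),(a',b')\rangle=ab'-ba'$ and
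\[
\be=(1,0),\qquad \bff=(0,1),\qquad \bmm=(1,1).
\]

\begin{Definition}
For a linear form $k\colon\Z^2\to\Z$, called the level, set
\[
\nu(\bx,\by)=\tfrac12\operatorname{sgn}(k(\bx))\big(|k(\bx)|+|k(\by)|-|k(\bx+\by)|\big).
\]
The $\Z^2$-graded algebra $\cE_k$ has generators $h_\bv$, $\bv\in\Z^2\setminus\{0\}$. Generators with collinear indices commute unless the indices are opposite. For primitive $\bw$, $n\ge1$ and $\langle\bw,\bv\rangle=\epsilon=\pm1$, the other relations are
\begin{align}
[h_{n\bw},h_{-n\bw}]&=n\kappa_n\big(\gamma^{-nk(\bw)}-\gamma^{nk(\bw)}\big),\label{eq:R1}\\
[h_{n\bw},h_\bv]&=\epsilon\kappa_n\gamma^{-\epsilon\nu(n\bw,\bv)}h_{\bv+n\bw},\label{eq:R2}\\
[h_{n\bw-\bv},h_\bv]&=\epsilon\kappa_1\gamma^{-\epsilon\nu(n\bw-\bv,\bv)}\theta_{n\bw},\label{eq:R3}
\end{align}
where $\sum_{n\ge0}\theta_{n\bw}z^n=\exp\sum_{n\ge1}h_{n\bw}z^n/n$.
\end{Definition}

For $k(a,b)=a$ these are the relations of \cite{BS,SV}, with the generators rescaled and the centre specialized. They are covariant under ${\rm SL}_2(\Z)$ acting on both the indices and $k$.

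Let $\Lambda=\K[p_1,p_2,\dots]$ be the ring of symmetric functions, $\widehat\Lambda$ its completion by degree, and $(\tH_\lambda)$ the modified Macdonald basis. Define
\[
\Gamma_-[f]=\exp\sum_{n\ge1}\frac{f^{(n)}p_n}n,\qquad \Gamma_+[f]=\exp\sum_{n\ge1}f^{(n)}\frac{\partial}{\partial p_n},
\]
so that $\Gamma_+[f]\Gamma_-[f']=\Exp[ff']\,\Gamma_-[f']\Gamma_+[f]$, and
\[
\eta(z)=\sum_a\eta_az^a=\Gamma_-[-z]\Gamma_+[\sM/z],\qquad \xi(z)=\sum_a\xi_az^a=\Gamma_-[z]\Gamma_+[-\oM/z].
\]
If $\mu$ is obtained from $\lambda$ by adding a box of weight $\chi$, we write $\lambda\nearrow\mu$ and set
\[
\mathsf a_{\lambda\mu}=\Exp[\chi\oD_\lambda-1],\qquad \mathsf b_{\lambda\mu}=\sM^{-1}\Exp[-qt\chi\oD_\mu-1].
\]
These are the Pieri coefficients of $p_1$ and $\partial/\partial p_1$.

\begin{fact}[\cite{FHHSY,FT,SV}; see \cite{GHT} for the plethystic form]\label{fact:Fock}
For $k(a,b)=a$, the algebra $\cE_k$ acts on $\Lambda$. The operator $h_{(a,b)}$ is homogeneous of degree $a$, and for $n\ge1$ and $a,b\in\Z$,
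\begin{align*}
h_{(n,0)}&=(\gamma^{2n}-1)p_n,& h_{(-n,0)}&=n\gamma^{-n}\kappa_n\,\partial/\partial p_n,\\
h_{(a,1)}&=(1-\gamma^2)\gamma^{\min(a,0)}\eta_a,& h_{(a,-1)}&=(1-\gamma^{-2})\gamma^{a+\max(a,0)}\xi_a,\\
h_{(0,n)}\tH_\lambda&=(1-\gamma^{2n})\sD_\lambda^{(n)}\tH_\lambda,& h_{(0,-n)}\tH_\lambda&=(1-\gamma^{-2n})\oD{}_\lambda^{(n)}\tH_\lambda,\\
h_{(1,b)}\tH_\lambda&=(\gamma^2-1)\sum_{\lambda\nearrow\mu}\chi^b\mathsf a_{\lambda\mu}\tH_\mu,&
h_{(-1,b)}\tH_\mu&=\gamma^{-1}\kappa_1\sum_{\lambda\nearrow\mu}\chi^b\mathsf b_{\lambda\mu}\tH_\lambda .
\end{align*}
\end{fact}

This is the only result on the DIM algebra that we use without proof.

Each direction gives a system of Drinfeld generators. Fix a primitive $\bw$ with $k(\bw)\ge0$, and let $\mathsf S_\bw=\{\bv\ne0:|\langle\bw,\bv\rangle|\le1\}$. For $\langle\bw,\bv\rangle=\epsilon=\pm1$ put $\check h_\bv=\gamma^{\epsilon\max(-k(\bv),0)}h_\bv$. Let $\theta^\pm_n=\theta_{\pm n\bw}$ for $n\ge0$ and $\theta^\pm_n=0$ for $n<0$. In this notation \eqref{eq:R2}, for the directions $\pm\bw$, reads
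\begin{equation}\label{eq:D1}
[h_{n\bw},\check h_\bv]=\epsilon\kappa_n\check h_{\bv+n\bw},\qquad
[h_{-n\bw},\check h_\bv]=-\epsilon\kappa_n\gamma^{-\epsilon nk(\bw)}\check h_{\bv-n\bw}.
\end{equation}
For $\langle\bw,\by\rangle=1$ and $\bx+\by=n\bw$ with $n\in\Z$, relations \eqref{eq:R3} and \eqref{eq:R1} combine into
\begin{equation}\label{eq:D2}
[\check h_\bx,\check h_\by]=\kappa_1\big(\theta^+_n-\gamma^{k(\bx-\by)}\theta^-_{-n}\big).
\end{equation}

\begin{notation}
Let $k,l$ be two levels that are nonnegative on $\Z_{\ge0}^2$. In $\cE_k\otimes\cE_l$ write $A_\bv=h_\bv\otimes1$ and $B_\bv=1\otimes h_\bv$, and similarly $\theta^A$, $\theta^B$. An element of bidegree $(\bv_1,\bv_2)$ has \emph{total degree} $\bv_1+\bv_2$ and \emph{relative degree} $(\bv_1-\bv_2)/2$. Let
\[
\mathsf C=\{(a,b)\in\mathbb R^2: a\ge b\ge0\}.
\]
We complete $\cE_k\otimes\cE_l$ by allowing, in each total degree, series whose relative degrees lie in a translate of $\mathsf C$. The primitive vectors of $\mathsf C$ are ordered by slope, from $\be$ to $\bmm$.
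\end{notation}

\begin{Definition}\label{def:cop}
For a primitive $\bw\in\mathsf C$, put
\[
R_\bw=\exp\sum_{n\ge1}\frac{A_{n\bw}B_{-n\bw}}{n\kappa_n}.
\]
To the generators $h_\bv$, $\bv\in\mathsf S_\bw$, of $\cE_{k+l}$ we attach the elements
\begin{gather*}
\Delta^-_\bw(h_{n\bw})=\gamma^{-nl(\bw)}A_{n\bw}+B_{n\bw},\qquad \Delta^-_\bw(h_{-n\bw})=A_{-n\bw}+\gamma^{nk(\bw)}B_{-n\bw},\\
\Delta^-_\bw(\check h_\by)=\gamma^{-l(\by)}\check A_\by+R_\bw^{-1}\check B_\by R_\bw,\qquad
\Delta^-_\bw(\check h_\bx)=\gamma^{l(\bx)}R_\bw^{-1}\check A_\bx R_\bw+\check B_\bx,
\end{gather*}
where $n\ge1$, $\langle\bw,\by\rangle=1$ and $\langle\bw,\bx\rangle=-1$. Set $\Delta^+_\bw=R_\bw\Delta^-_\bw R_\bw^{-1}$.
\end{Definition}

By \eqref{eq:R1},
\begin{equation}\label{eq:prim}
\Delta^\pm_\bw(h_{n\bw})=\gamma^{\pm nl(\bw)}A_{n\bw}+B_{n\bw},\qquad \Delta^\pm_\bw(h_{-n\bw})=A_{-n\bw}+\gamma^{\mp nk(\bw)}B_{-n\bw}.
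\end{equation}
Exponentiating \eqref{eq:D1}, we find for $\langle\bw,\bv\rangle=\epsilon$ that
\begin{equation}\label{eq:conj}
R_\bw^{\epsilon}\check A_\bv R_\bw^{-\epsilon}=\sum_{j\ge0}\check A_{\bv+j\bw}\theta^B_{-j\bw},\qquad
R_\bw^{-\epsilon}\check B_\bv R_\bw^{\epsilon}=\sum_{j\ge0}\gamma^{-\epsilon jl(\bw)}\theta^A_{j\bw}\check B_{\bv-j\bw}.
\end{equation}
Thus $\Delta^\pm_\bw$ are the two forms of Drinfeld's coproduct in the direction $\bw$. The next lemma is the usual homomorphism property; we verify it in our normalization in Appendix~\ref{app:cop}.

\begin{Lemma}\label{lem:cop}
For either sign, the elements $\Delta^\pm_\bw(h_\bv)$, $\bv\in\mathsf S_\bw$, satisfy \eqref{eq:D1} and \eqref{eq:D2} at level $k+l$.
\end{Lemma}

Let $\ba,\bb\in\Z_{\ge0}^2$ satisfy $\langle\ba,\bb\rangle=1$. Whenever the direction of the coproduct lies in $\mathsf C$, formula \eqref{eq:conj} gives
\begin{equation}\label{eq:expl}
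\begin{aligned}
\Delta^+_\ba(h_\bb)&=B_\bb+\gamma^{-l(\bb)}\sum_{j\ge0}A_{\bb+j\ba}\theta^B_{-j\ba},&
\Delta^+_\ba(h_{-\bb})&=A_{-\bb}+\gamma^{k(\bb)}\sum_{j\ge0}\theta^A_{j\ba}B_{-\bb-j\ba},\\
\Delta^-_\bb(h_\ba)&=B_\ba+\gamma^{l(\ba)}\sum_{j\ge0}A_{\ba+j\bb}\theta^B_{-j\bb},&
\Delta^-_\bb(h_{-\ba})&=A_{-\ba}+\gamma^{-k(\ba)}\sum_{j\ge0}\theta^A_{j\bb}B_{-\ba-j\bb}.
\end{aligned}
\end{equation}

We now attach Fock modules to the three kinds of edges.

\begin{notation}
Let $\cF=\Lambda\otimes\Lambda$, with completion $\widehat\cF$. Define operators on $\cF$, $\cF$ and $\Lambda$, respectively, by
\[
U_{(a,b)}=h_{(a,b)}\otimes1,\qquad V_{(a,b)}=\gamma^a\,(1\otimes h_{(b,-a)}),\qquad W_{(a,b)}=(-1)^bh_{(a+b,b)}.
\]
They are representations of levels $a$, $b$ and $a+b$. The superscript ``in'' stands for the substitution $A=V$, $B=U$, acting on $\cF$. The superscript ``out'' stands for the substitution $A=U$, $B=V$, acting on $\widehat\cF$.
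\end{notation}

Both substitutions make sense on the completed algebra. Indeed, in a series of fixed total degree, all but finitely many terms lower (for ``in'') or raise (for ``out'') the degree of the first factor of $\cF$ by more than any prescribed amount. In both cases $k+l$ is the form $a+b$.

\begin{Definition}
Put $\mathsf n_\lambda=\gamma^{-|\lambda|}\Exp[\sE_{\lambda\lambda}]$ and
\[
\Phi_\lambda=\Gamma_-[\sD_\lambda/\sM]\,\Gamma_+[-\oD_\lambda],\qquad
\Psi_\lambda=\mathsf n_\lambda\,\Gamma_-[-\gamma^{-1}\sD_\lambda/\sM]\,\Gamma_+[\gamma^{-1}\oD_\lambda].
\]
Define $\Phi\colon\cF\to\widehat\Lambda$ and $\Psi\colon\Lambda\to\widehat\cF$ by $\Phi(f\otimes\tH_\lambda)=\Phi_\lambda f$ and $\Psi f=\sum_\lambda\Psi_\lambda f\otimes\tH_\lambda$. The \emph{cross operator} is
\[
\cX(y)=\Psi\circ y^{\deg}\circ\Phi\colon\ \cF\longrightarrow\widehat\cF[[y]].
\]
\end{Definition}

Up to normalization, $\Phi$ and $\Psi$ are the intertwiners of Awata, Feigin and Shiraishi, whose matrix elements are the refined topological vertices \cite{AFS}. The second factor of $\cF$ is the preferred leg. The following proposition is their theorem in the present conventions, and it is checked in Appendix~\ref{app:AFS}.

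\begin{Proposition}\label{prop:AFS}
For $\bv=(a,b)\in\{\pm\be,\pm\bff\}$ we have $\Phi\,\Delta^+_\be(h_\bv)^{\tin}=W_\bv\Phi$ and $\Delta^+_\be(h_\bv)^{\tout}\Psi=\Psi W_\bv$. Consequently
\[
\cX(y)\,\Delta^+_\be(h_\bv)^{\tin}=y^{a+b}\,\Delta^+_\be(h_\bv)^{\tout}\,\cX(y).
\]
\end{Proposition}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Little string partition functions and traces of cross operators}

\begin{Definition}
Let $\mathsf T$ be the following operator on $\cF^{\otimes G}$. It moves the first factor $\Lambda$ at the site $x$ to the site $x+r$, multiplying it by $Q_1(x)^{\deg}$. It moves the second factor at $x$ to $x+s$, multiplying it by $Q_2(x)^{\deg}$. For a linear map $\mathcal Y(y)\colon\cF\to\widehat\cF[[y]]$, put
\[
\cZ[\mathcal Y]=\Tr_{\cF^{\otimes G}}\Big(\mathsf T\circ\bigotimes_{x\in G}\mathcal Y(Q_3(x))\Big).
\]
\end{Definition}

The part of $\cF^{\otimes G}$ of degree $n$ is finite-dimensional and contributes only terms of $Q$-degree at least $n$. Hence the trace converges in $\cR$.

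\begin{Proposition}\label{prop:trace}
Define $\omega\colon\Z^2\to\K$ by
\[
\omega(s+jr)=\omega(r-s+jr)=\gamma^{-1},\qquad \omega(r+jr)=-1-qt\qquad(j\ge0),
\]
and $\omega=0$ elsewhere. Then both $Z_L(r,s)$ and $\cZ[\cX]$ are equal to
\begin{equation}\label{eq:Zexp}
(P;P)_\infty^{-|G|/N_r}\sum_{\lambda\colon G\to\mathsf P}\ \prod_{x\in G}\Bigg(Q_2(x-s)^{|\lambda_x|}\,\mathsf n_{\lambda_x}
\Exp\bigg[\sum_{x'\in\Z^2}\omega(x')\,Q(x,x+x')\frac{\sD_{\lambda_x}\oD_{\lambda_{x+x'}}}{\sM}\bigg]\Bigg).
\end{equation}
\end{Proposition}

\begin{proof}
Use the Macdonald basis on the preferred legs, and let $\lambda_x$ be the partition entering the site $x$. The remaining trace is a product over the cosets of $\Z r$ in $G$. In each factor the site $x$ contributes
\[
Q(x+s,x+r)^{\deg}\,\Psi_{\lambda_{x+s}}\,Q(x,x+s)^{\deg}\,\Phi_{\lambda_x},
\]
because $Q_1(x)=Q(x+s,x+r)$ and $Q_3(x)=Q(x,x+s)$. Moving the operators $\Gamma_-$ repeatedly around the trace gives the usual formula
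\[
\Tr_\Lambda\big(z_m^{\deg}\Gamma_-[f_m]\Gamma_+[f'_m]\cdots z_1^{\deg}\Gamma_-[f_1]\Gamma_+[f'_1]\big)
=\frac1{(P;P)_\infty}\Exp\Big[\sum_{i=1}^m\sum_{j>i}z_i\cdots z_{j-1}f_if'_j\Big],
\]
where $P=z_1\cdots z_m$ and the indices are extended periodically (compare \cite[Section~3.2]{FOS2}). Note that $Q(x,x')Q(x',x'')=Q(x,x'')$. The pairs $(\Phi,\Psi)$ and $(\Psi,\Phi)$ give the terms with $\omega=\gamma^{-1}$. The pairs $(\Phi,\Phi)$ and $(\Psi,\Psi)$ give the two summands of $-1-qt$. So $\cZ[\cX]$ equals \eqref{eq:Zexp}.

Now substitute $\sD_\lambda\oD_\mu/\sM=1/\sM-\gamma^2\sE_{\lambda\mu}$ in \eqref{eq:Zexp}. The terms $1/\sM$ and the prefactor form $Z^{\rm pert}_L(r,s)$. For the rest we use \eqref{eq:Theta} and $Q(x,x'+N_rr)=PQ(x,x')$. The displacements $s+jr$ and $r-s+jr$ supply the two halves of the theta functions in the numerator of \eqref{eq:Z}. The displacements $r+jr$, together with the factors $\Exp[\sE_{\lambda_x\lambda_x}]$, supply the denominator.
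\end{proof}

\subsection{Rotation of the preferred direction}

For primitive vectors $\ba<\bb$ in $\mathsf C$, let $F_{\ba\bb}$ be the product of the $R_\bw$ over all primitive $\bw$ with $\ba<\bw<\bb$, where larger slopes stand to the left. Only finitely many factors contribute in each relative degree. We call $(\ba,\bb)$ a \emph{Farey pair} if $\langle\ba,\bb\rangle=1$.

\begin{Proposition}\label{prop:twist}
For every Farey pair $(\ba,\bb)$ in $\mathsf C$ and $\bv\in\{\pm\ba,\pm\bb\}$, the element
\[
E_{\ba\bb}(\bv):=F_{\ba\bb}\,\Delta^+_\ba(h_\bv)-\Delta^-_\bb(h_\bv)\,F_{\ba\bb}
\]
is zero.
\end{Proposition}

The proof is an induction over all Farey pairs at once, starting from the following estimate.

\begin{Lemma}\label{lem:base}
If the relative degree $m_1\ba+m_2\bb$ occurs in $E_{\ba\bb}(\bv)$, $\bv\in\{\pm\ba,\pm\bb\}$, then $m_1,m_2\ge3/2$.
\end{Lemma}

\begin{proof}
Up to terms with $m_2\ge2$ we have $F_{\ba\bb}=1+F_1$, where $F_1=\kappa_1^{-1}\sum_{j\ge1}A_{\bb+j\ba}B_{-\bb-j\ba}$. By \eqref{eq:R2}, the first two commutators below are telescoping sums. The last two follow from \eqref{eq:R3}:
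\begin{align*}
[F_1,\gamma^{l(\ba)}A_\ba+B_\ba]&=\gamma^{l(\ba)}A_{\ba+\bb}B_{-\bb},\\
[F_1,A_{-\ba}+\gamma^{-k(\ba)}B_{-\ba}]&=\gamma^{-k(\ba)}A_\bb B_{-\ba-\bb},\\
[F_1,B_\bb]&=-\gamma^{-l(\bb)}\sum_{j\ge1}A_{\bb+j\ba}\theta^B_{-j\ba},\\
[F_1,A_{-\bb}]&=-\gamma^{k(\bb)}\sum_{j\ge1}\theta^A_{j\ba}B_{-\bb-j\ba}.
\end{align*}
Compare these with \eqref{eq:prim} and \eqref{eq:expl}. In $E_{\ba\bb}(\pm\ba)$ we have $m_2\in\Z_{\ge0}$, and the components with $m_2=0,1$ vanish by the first two lines. In $E_{\ba\bb}(\pm\bb)$ we have $m_2\in-\frac12+\Z_{\ge0}$, and the components with $m_2=\pm\frac12$ vanish by the last two lines.

Interchanging $\ba$ and $\bb$ changes the sign $\epsilon$ in \eqref{eq:R2} and \eqref{eq:R3}. The four commutators therefore remain valid after this interchange if $\gamma$ is inverted and the right-hand sides are negated. The same comparison then gives the bound on $m_1$.
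\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Consider the following assertion $(*_n)$: for all Farey pairs and all four vectors $\bv$, the relative degrees occurring in $E_{\ba\bb}(\bv)$ satisfy $m_1+m_2\ge n$. Lemma~\ref{lem:base} gives $(*_3)$. It suffices to show that $(*_n)$ implies $(*_{n+1/2})$.

Fix $(\ba,\bb)$ and call $m_1+m_2$ the height of $m_1\ba+m_2\bb$. Put $\bc=\ba+\bb$. Since $F_{\ba\bb}=F_{\bc\bb}R_\bc F_{\ba\bc}$ and $R_\bc\Delta^-_\bc=\Delta^+_\bc R_\bc$,
\begin{equation}\label{eq:split}
E_{\ba\bb}(\bv)=F_{\bc\bb}R_\bc\,E_{\ba\bc}(\bv)+E_{\bc\bb}(\bv)\,R_\bc F_{\ba\bc}.
\end{equation}
All terms are defined, because $\pm\ba$, $\pm\bb$, $\pm\bc$ lie in each of $\mathsf S_\ba$, $\mathsf S_\bb$, $\mathsf S_\bc$.

A degree $m_1\ba+m_2\bc$ occurring in $E_{\ba\bc}(\pm\ba)$ or $E_{\ba\bc}(\pm\bc)$ has height $m_1+2m_2\ge n+3/2$, by $(*_n)$ and Lemma~\ref{lem:base}. Next, $h_{\pm\bb}$ is a scalar multiple of $[h_{\pm\bc},h_{\mp\ba}]$. By Lemma~\ref{lem:cop} this relation holds, with the same scalar, after applying $\Delta^+_\ba$ or $\Delta^-_\bc$. The identity
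\[
F\zeta_1\zeta_2-\zeta_1'\zeta_2'F=(F\zeta_1-\zeta_1'F)\zeta_2+\zeta_1'(F\zeta_2-\zeta_2'F)
\]
then expresses $E_{\ba\bc}(\pm\bb)$ through $E_{\ba\bc}(\pm\bc)$ and $E_{\ba\bc}(\mp\ba)$, each multiplied by one coproduct of $h_{\mp\ba}$ or $h_{\pm\bc}$. The relative degrees of $\Delta^\pm_\bw(h_\bv)$ lie in $\pm\bv/2+\Z_{\ge0}\bw$, so these coproducts have heights at least $-1$. Hence $E_{\ba\bc}(\bv)$ has heights at least $n+1/2$ for all $\bv\in\{\pm\ba,\pm\bb\}$.

The same argument applies to $E_{\bc\bb}(\bv)$, using $h_{\pm\ba}\propto[h_{\pm\bc},h_{\mp\bb}]$. The other factors in \eqref{eq:split} have nonnegative heights, and $(*_{n+1/2})$ follows.
\end{proof}

\begin{Definition}
For a primitive $\bw$ with $\be<\bw\le\bmm$, define the twisted crosses
\[
\cX^-_\bw(y)=F_{\be\bw}^{\tout}\,\cX(y)\,\big(F_{\be\bw}^{\tin}\big)^{-1},\qquad
\cX^+_\bw(y)=R_\bw^{\tout}\,\cX^-_\bw(y)\,\big(R_\bw^{\tin}\big)^{-1}.
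\]
\end{Definition}

\begin{Proposition}\label{prop:heis}
For $\bw=(a,b)$ as above and all $n\ne0$,
\[
\cX^\pm_\bw(y)\,\Delta^\pm_\bw(h_{n\bw})^{\tin}=y^{n(a+b)}\,\Delta^\pm_\bw(h_{n\bw})^{\tout}\,\cX^\pm_\bw(y).
\]
\end{Proposition}

\begin{proof}
Put $\widetilde\Delta_\be=\Delta^+_\be$ and $\widetilde\Delta_\bw=F_{\be\bw}^{-1}\Delta^-_\bw F_{\be\bw}$ for $\bw>\be$. Say that $\bv=(i,j)\in\mathsf S_\bw$ is \emph{good for} $\bw$ if
\[
\cX(y)\,\widetilde\Delta_\bw(h_\bv)^{\tin}=y^{i+j}\,\widetilde\Delta_\bw(h_\bv)^{\tout}\,\cX(y).
\]
Relations of this form can be multiplied. By Lemma~\ref{lem:cop}, the incoming and outgoing operators satisfy \eqref{eq:D1} and \eqref{eq:D2} with the same constants.

Suppose that $\pm\bw$ and $\pm\bw'$ are good for $\bw$, where $\langle\bw,\bw'\rangle=\pm1$. Then \eqref{eq:D1} shows that every $\bv$ with $\langle\bw,\bv\rangle=\pm1$ is good. Relation \eqref{eq:D2} gives the corresponding property for all $\theta^\pm_n$, and hence for all $h_{\pm n\bw}$. So the whole of $\mathsf S_\bw$ is good for $\bw$.

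By Proposition~\ref{prop:AFS}, this applies to $\bw=\be$. By Proposition~\ref{prop:twist}, $\widetilde\Delta_\ba(h_\bv)=\widetilde\Delta_\bb(h_\bv)$ for a Farey pair and $\bv\in\{\pm\ba,\pm\bb\}$, so the conclusion passes from $\ba$ to $\bb$. Every $\bw$ is reached from $\be$ by a finite chain of Farey pairs. This proves the statement for the sign $-$, and conjugation by $R_\bw$ gives the other sign.
\end{proof}

\subsection{Invariance of the trace}

Fix a primitive $\bw=(a,b)$ with $a\ge b\ge1$. Put $u_n=U_{n\bw}$ and $v_n=V_{n\bw}$. In formulas concerning the mode $n\ge1$ we abbreviate
\[
g=\gamma^n,\qquad \{j\}=g^j-g^{-j}.
\]
Each factor of $\cF$ is a nonnegatively graded module over a Heisenberg algebra with nonzero commutators. Therefore
\[
\cF=\K[u_1,u_2,\dots,v_1,v_2,\dots]\otimes\cV,\qquad \cV=\cV_1\otimes\cV_2,
\]
where $\cV_1,\cV_2\subset\Lambda$ are the joint kernels of the $u_{-n}$ and of the $v_{-n}$, $n\ge1$. By \eqref{eq:R1},
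\[
u_{-n}=n\kappa_n\{a\}\,\partial/\partial u_n,\qquad v_{-n}=n\kappa_n\{b\}\,\partial/\partial v_n .
\]
Let $\mathsf T_\cV$ be the restriction of $\mathsf T$ to $\cV^{\otimes G}$. Define $|G|\times|G|$ matrices, acting on basis vectors $e_x$, by
\begin{gather*}
K_ne_x=Q_3(x)^{n(a+b)}e_x,\\
X_ne_x=Q_1(x)^{na}Q_3(x)^{n(a+b)}e_{x+r},\qquad Y_ne_x=Q_2(x)^{nb}Q_3(x)^{n(a+b)}e_{x+s}.
\end{gather*}
The hexagon relations \eqref{eq:hex} imply
\begin{equation}\label{eq:comm}
X_nY_n=Y_nX_n .
\end{equation}

\begin{Proposition}\label{prop:wall}
Let $\cF'=\K[d_1,d_2,\dots]\otimes\cV$, with new variables $d_n$. There is a linear map $\rho_\bw(y)\colon\cF'\to\widehat{\cF'}[[y]]$, independent of $L$, $r$ and $s$, such that for both signs
\begin{equation}\label{eq:wall}
\cZ[\cX^\pm_\bw]=\prod_{n\ge1}\det\Big(1-\frac{\{a\}X_n+\{b\}Y_n}{\{a+b\}}\Big)^{-1}
\Tr_{\cF'^{\otimes G}}\Big((\Sym S\otimes\mathsf T_\cV)\circ\bigotimes_{x\in G}\rho_\bw(Q_3(x))\Big).
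\end{equation}
Here $\Sym S$ is the linear substitution that acts on the variables $(d_n(x))_{x\in G}$ by the matrix
\[
S_n=\frac{\{a+b\}X_nY_n-\{b\}X_n-\{a\}Y_n}{\{a+b\}-\{a\}X_n-\{b\}Y_n}\,K_n^{-1}.
\]
In particular, $\cZ[\cX^-_\bw]=\cZ[\cX^+_\bw]$.
\end{Proposition}

We need a form of MacMahon's master theorem.

\begin{Lemma}\label{lem:mac}
Let $C_1,C_2$ be free $\cR$-modules of finite rank. Let $T$ be an endomorphism of $C_1\oplus C_2$ with blocks $T_{ij}\colon C_j\to C_i$, whose entries contain only terms of positive degree. Then the partial trace of the induced endomorphism of $\Sym C_1\otimes\Sym C_2$ is
\[
\Tr_{\Sym C_1}\Sym T=\det(1-T_{11})^{-1}\,\Sym\big(T_{22}+T_{21}(1-T_{11})^{-1}T_{12}\big).
\]
\end{Lemma}

\begin{proof}
Both partial traces and Schur complements can be taken one variable at a time, so we may assume $C_1=\cR c$. Write $Tc=\tau c+\zeta$ with $\zeta\in C_2$. For $f\in\Sym C_2$, regard $(\Sym T)f$ as a polynomial $\varphi(c)$. The partial trace sends $f$ to
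\[
\sum_{m\ge0}[c^m]\,(\tau c+\zeta)^m\varphi(c)=\frac1{1-\tau}\,\varphi\Big(\frac{\zeta}{1-\tau}\Big).
\]
For $\varphi=c^j$ this equality is the binomial series, and the general case follows by linearity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
Let $\sigma=\pm$. We use two systems of coordinates on $\cF$:
\begin{align*}
&\text{incoming:}&c_n^\sigma&=u_n+g^{\sigma a}v_n,& d_n^\sigma&=\{b\}u_n-g^{-\sigma b}\{a\}v_n,\\
&\text{outgoing:}&\tilde c_n^\sigma&=g^{\sigma b}u_n+v_n,& \tilde d_n^\sigma&=\{a\}v_n-g^{-\sigma a}\{b\}u_n .
\end{align*}
Each identifies $\cF$ with $\K[c_1,c_2,\dots]\otimes\cF'$. Give $u_n$, $v_n$, $c_n$, $d_n$ the weight $n$, and let the weight on $\cV$ be the degree. The weight spaces are finite-dimensional and are preserved by these changes of coordinates. On $\cF$ we have $\text{weight}\le\text{degree}\le a\cdot\text{weight}$. So completions and traces may be taken by weight in any of the coordinate systems.

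Since $g^{\sigma a}\{b\}+g^{-\sigma b}\{a\}=\{a+b\}$, formula \eqref{eq:prim} gives
\[
\Delta^\sigma_\bw(h_{n\bw})^{\tin}=c_n^\sigma,\qquad \Delta^\sigma_\bw(h_{-n\bw})^{\tin}=n\kappa_n\{a+b\}\,\partial/\partial c_n^\sigma,
\]
and the same formulas hold for ``out'' with $\tilde c^\sigma_n$. By Proposition~\ref{prop:heis}, the operator $\cX^\sigma_\bw(y)$, read from incoming to outgoing coordinates, is therefore the tensor product of the substitution $c_n\mapsto y^{n(a+b)}c_n$ and a map $\rho^\sigma(y)\colon\cF'\to\widehat{\cF'}[[y]]$.

The operator $R_\bw^{\tin}$ is the substitution $u_n\mapsto u_n+\{a\}v_n$, which takes $(c_n^-,d_n^-)$ to $(c_n^+,d_n^+)$. Likewise $R_\bw^{\tout}$ is the substitution $v_n\mapsto v_n+\{b\}u_n$, which takes $(\tilde c_n^-,\tilde d_n^-)$ to $(\tilde c_n^+,\tilde d_n^+)$. Both fix $\cV$. Hence $\rho^+=\rho^-$, and we call this map $\rho_\bw$.

It remains to write $\mathsf T$ from outgoing to incoming coordinates. It is the tensor product of $\mathsf T_\cV$ and the substitution
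\[
u_n(x)\mapsto Q_1(x)^{na}u_n(x+r),\qquad v_n(x)\mapsto Q_2(x)^{nb}v_n(x+s).
\]
The inverse of the incoming change of coordinates is
\[
\{a+b\}u_n=g^{-\sigma b}\{a\}c_n^\sigma+g^{\sigma a}d_n^\sigma,\qquad \{a+b\}v_n=\{b\}c_n^\sigma-d_n^\sigma .
\]
Let $C_1$ and $C_2$ be the spans of the $c_n(x)$ and of the $d_n(x)$ for a fixed $n$. After absorbing the factors $Q_3(x)^{n(a+b)}$ on the variables $c_n(x)$, the substitution has the matrix
\[
T=\frac1{\{a+b\}}\begin{pmatrix}\{a\}X_n+\{b\}Y_n&\{a\}\{b\}\big(Y_n-g^{-\sigma(a+b)}X_n\big)K_n^{-1}\\[3pt]
g^{\sigma(a+b)}X_n-Y_n&-\big(\{b\}X_n+\{a\}Y_n\big)K_n^{-1}\end{pmatrix}.
\]
Its entries have positive degree, so we can trace out the variables $c_n(x)$ by Lemma~\ref{lem:mac}. This produces the determinants in \eqref{eq:wall}. By \eqref{eq:comm}, the sign $\sigma$ drops out of the Schur complement, which equals
\[
-\frac1{\{a+b\}}\bigg(\{b\}X_n+\{a\}Y_n+\frac{\{a\}\{b\}(X_n-g^{a+b}Y_n)(X_n-g^{-a-b}Y_n)}{\{a+b\}-\{a\}X_n-\{b\}Y_n}\bigg)K_n^{-1}.
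\]
This is $S_n$, because $\{a\}^2+\{b\}^2+(g^{a+b}+g^{-a-b})\{a\}\{b\}=\{a+b\}^2$.
\end{proof}

\begin{Proposition}\label{prop:middle}
We have $\cZ[\cX]=\cZ[\cX^-_\bmm]$.
\end{Proposition}

\begin{proof}
Fix $D\ge1$ and write $\equiv$ for equality up to terms of $Q$-degree greater than $D$. To this order, $\cZ[\mathcal Y]$ depends only on the matrix elements of $\mathcal Y$ between vectors of degree at most $D$. Let $\bw=(a,b)$ with $a>D$. Then $R_\bw^{\tin}$ fixes such vectors, since $R_\bw^{\tin}-1$ lowers the degree of the first factor by at least $a$. Similarly, $R_\bw^{\tout}$ does not change the components of degree at most $D$.

There are only finitely many primitive vectors $\be<\bw_1<\dots<\bw_p=\bmm$ with first coordinate at most $D$. Proposition~\ref{prop:wall} now gives
\[
\cZ[\cX]\equiv\cZ[\cX^-_{\bw_1}]=\cZ[\cX^+_{\bw_1}]\equiv\cZ[\cX^-_{\bw_2}]=\dots\equiv\cZ[\cX^-_{\bw_p}].
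\]
As $D$ is arbitrary, the claim follows.
\end{proof}

\subsection{A symmetric expression and triality}

\begin{Theorem}\label{thm:triality}
For every $L$ and every basis $(r,s)$,
\[
Z_L(r,s)=Z_L(s,r)=Z_L(r,r-s)=Z_L(r-s,r).
\]
\end{Theorem}

\begin{proof}
The four bases define the same degree on $H_L$, so all four series lie in the same ring.

Apply Proposition~\ref{prop:wall} with $\bw=\bmm$. Now $u_n$ and $v_n$ have degree $n$, and counting dimensions shows that $\cV_1=\cV_2=\K$. So $\mathsf T_\cV$ disappears. Write $[2]_n=\gamma^n+\gamma^{-n}$. Propositions~\ref{prop:trace} and~\ref{prop:middle} give
\begin{gather}
Z_L(r,s)=\prod_{n\ge1}\det\Big(1-\frac{X_n+Y_n}{[2]_n}\Big)^{-1}\Tr\Big(\Sym S\circ\bigotimes_{x\in G}\rho_\bmm(Q_3(x))\Big),\label{eq:sym}\\
S_n=\frac{[2]_nX_nY_n-X_n-Y_n}{[2]_n-X_n-Y_n}\,K_n^{-1}.\nonumber
\end{gather}
Interchanging $r$ and $s$ interchanges $Q_1(x)$ and $Q_2(x)$ and fixes $Q_3(x)$. Since $a=b=1$, it interchanges $X_n$ and $Y_n$ and fixes $K_n$. The right-hand side of \eqref{eq:sym} is unchanged, so $Z_L(r,s)=Z_L(s,r)$.

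Next, the exponent of $Q_2(x-s)$ is $[x+s]+[x+r-s]-[x]-[x+r]$. This exponent and the function $\omega$ are invariant under $s\mapsto r-s$, and nothing else in \eqref{eq:Zexp} involves $s$. Hence $Z_L(r,s)=Z_L(r,r-s)$. The first equality, applied to the basis $(r,r-s)$, gives the last one.
\end{proof}

\subsection{Flops and the Hohenegger--Iqbal--Rey duality}

The replacement $s\mapsto-s$ flops all the edges $Q_3(x)$. Flop invariance along non-preferred edges is well known \cite{Ta}, and here it takes the following form.

\begin{Lemma}\label{lem:flop}
With $Q_3(x)$ defined by the basis $(r,s)$, we have coefficientwise
\[
\Log Z_L(r,s)-\Log Z_L(r,-s)=\frac1{\gamma\sM}\sum_{x\in G}\big(Q_3(x)-Q_3(x)^{-1}\big).
\]
\end{Lemma}

\begin{proof}
Compare the summands of \eqref{eq:Zexp} for the two bases. The function $\omega$ changes only in that its value $\gamma^{-1}$ at $s$ moves to $-s$. Write $\sE_x=\sE_{\lambda_x,\lambda_{x+s}}$. By \eqref{eq:E}, the factors contributed by these two displacements are, respectively,
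\begin{equation}\label{eq:flop}
\Exp\Big[\frac1{\gamma\sM}\sum_xQ_3(x)^{\pm1}\Big]\prod_{x\in G}\prod_{w\in\sE_x}\big(1-(\gamma wQ_3(x))^{\pm1}\big).
\end{equation}
Again by \eqref{eq:E}, the ratio of the two finite products is
\[
\prod_{x}\prod_{w\in\sE_x}\big(-\gamma wQ_3(x)\big)=\prod_x\big(Q_3(x)Q_3(x-s)\big)^{|\lambda_x|}.
\]
The exponent of $Q_2(x-s)Q_3(x)Q_3(x-s)$ is $[x-s]+[x+r+s]-[x]-[x+r]$. This monomial is the instanton parameter of $\lambda_x$ for the basis $(r,-s)$. So the two series agree summand by summand once the $\Exp$ factor in \eqref{eq:flop} is removed.

Finally, grade $H_L$ by $[ir+js]\mapsto(i^2+j^2)/2$. The instanton parameters have degree $1$, and $Q(x,x+ir+js)$ has degree $i$. The common reduced series is thus $1$ plus terms of positive degree, finitely many in each degree. Its logarithm may be computed in this grading, and so it is the same for both bases.
\end{proof}

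\begin{Theorem}\label{thm:HIR}
Write $\Log Z_L(r,s)=\sum_\beta\Omega_{r,s}(\beta)Q^\beta$.
\begin{enumerate}
\item[\rm(1)] The function $\Omega_L(\beta):=\Omega_{r,s}(\beta)+\Omega_{r,s}(-\beta)$ does not depend on $(r,s)$, and
\[
Z_L(r,s)=\Exp\Bigg[\sum_{\deg_{r,s}\beta>0}\Omega_L(\beta)Q^\beta\Bigg].
\]
The logarithms for two bases differ by a finite sum of terms $(Q^\beta-Q^{-\beta})/(\gamma\sM)$.
\item[\rm(2)] For $\phi\in{\rm GL}_2(\Z)$, the isomorphism $H_L\to H_{\phi L}$ induced by $[x]\mapsto[\phi x]$ satisfies $\Omega_{\phi L}(\phi\beta)=\Omega_L(\beta)$.
\item[\rm(3)] If $NM=N'M'$ and $\gcd(N,M)=\gcd(N',M')$, then $\phi L_{N,M}=L_{N',M'}$ for some $\phi\in{\rm GL}_2(\Z)$. The change of variables $Q^\beta\mapsto Q^{\phi\beta}$ identifies the logarithms of the partition functions of $X_{N,M}$ and $X_{N',M'}$ up to a finite sum as in {\rm(1)}.
\end{enumerate}
\end{Theorem}

\begin{proof}
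The moves $(r,s)\mapsto(s,r)$, $(r,r-s)$, $(r,-s)$ generate ${\rm GL}_2(\Z)$, so they connect any two bases. The first two preserve $Z_L$ by Theorem~\ref{thm:triality}. By Lemma~\ref{lem:flop}, the third changes $\Omega_{r,s}$ by an odd function of the stated form. Since $\Omega_{r,s}$ is supported in positive degree, (1) follows.

By definition, $\phi$ carries $Z_L(r,s)$ to $Z_{\phi L}(\phi r,\phi s)$. Together with (1), this gives (2).

The lattice $L_{N,M}$ has Smith normal form $d\Z\oplus(NM/d)\Z$ with $d=\gcd(N,M)$. This provides $\phi$ in (3), and the rest follows from (1) and (2).
\end{proof}

Part (2) also shows that the refined invariants of a single web are invariant under the stabilizer of $L$, a subgroup of finite index in ${\rm GL}_2(\Z)$. Non-perturbative symmetries arising in this way from dual webs were predicted in \cite{BH}.

\subsection{The case $M=1$}

Let $L=L_{N,1}$ with the standard basis. Then $s\in L$, so $m=Q_3(x)$ and $P'=Q_2(x)Q_3(x)$ do not depend on $x$. Write $Q(ir,jr)=a_j/a_i$ with $a_{i+N}=Pa_i$. The first equality of Theorem~\ref{thm:triality} becomes the following identity.

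\begin{Corollary}
As power series in $m$, $P'/m$ and $a_{i+1}/(ma_i)$, and with the convention $\lambda^{(i+N)}=\lambda^{(i)}$,
\begin{align*}
&\sum_{\lambda^{(1)},\dots,\lambda^{(N)}\in\mathsf P}\ \prod_{i=1}^N\Bigg[\Big(\frac{P'}{\gamma m}\Big)^{|\lambda^{(i)}|}\prod_{j=i}^{i+N-1}
\frac{\Theta_{\lambda^{(i)}\lambda^{(j)}}(\gamma ma_j/a_i;P)}{\Theta_{\lambda^{(i)}\lambda^{(j)}}(a_j/a_i;P)}\Bigg]\\
&\quad=\frac{(P;P)_\infty}{(P';P')_\infty^N}\Exp\Bigg[\frac{m+m^{-1}-\gamma-\gamma^{-1}}{\gamma\sM}\bigg(\frac{NP'}{1-P'}-\sum_{i=1}^N\sum_{j>i}\frac{a_j}{a_i}\bigg)\Bigg]\\
&\qquad\times\sum_{\lambda^{(1)},\dots,\lambda^{(N)}\in\mathsf P}\ \prod_{i=1}^N\Big(\frac{a_i}{\gamma ma_{i-1}}\Big)^{|\lambda^{(i)}|}
\frac{\Theta_{\lambda^{(i)}\lambda^{(i+1)}}(\gamma m;P')}{\Theta_{\lambda^{(i)}\lambda^{(i)}}(1;P')}.
\end{align*}
\end{Corollary}

The left-hand side is the generating series of equivariant elliptic genera of the moduli spaces of rank $N$ instantons on $\mathbb C^2$. The sum on the right is the partition function of a closed chain of M-strings \cite{HIKLV}. This is the duality between the IIB and IIA little strings examined in \cite{KKL}.

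\appendix

\section{Some operator computations}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:cop}}\label{app:cop}

It is enough to treat $\Delta^-_\bw$. Write $R=R_\bw$. Each of $\Delta^-_\bw(\check h_\bx)$ and $\Delta^-_\bw(\check h_\by)$ has one plain term and one term conjugated by $R$. To commute $\Delta^-_\bw(h_{\pm n\bw})$ with the plain term, use \eqref{eq:prim} with the lower sign. For the conjugated term, write it as $R^{-1}\Delta^+_\bw(h_{\pm n\bw})R$ and use \eqref{eq:prim} with the upper sign. In each case only one tensor factor contributes, and \eqref{eq:D1} in that factor gives \eqref{eq:D1} at level $k+l$.

For \eqref{eq:D2}, the two plain terms commute with each other, and so do the two conjugated terms. By \eqref{eq:conj} and \eqref{eq:D2} in each factor,
\begin{align*}
\kappa_1^{-1}\big[\Delta^-_\bw(\check h_\bx),\Delta^-_\bw(\check h_\by)\big]
&=\gamma^{l(\bx-\by)}\sum_{j\ge0}\big(\theta^{A+}_{n+j}-\gamma^{k(\bx-\by)+jk(\bw)}\theta^{A-}_{-n-j}\big)\theta^{B-}_j\\
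&\quad+\sum_{j\ge0}\gamma^{-jl(\bw)}\theta^{A+}_j\big(\theta^{B+}_{n-j}-\gamma^{l(\bx-\by)+jl(\bw)}\theta^{B-}_{j-n}\big).
\end{align*}
The products $\theta^{A+}\theta^{B-}$ cancel, leaving
\[
\sum_j\gamma^{-jl(\bw)}\theta^{A+}_j\theta^{B+}_{n-j}-\gamma^{(k+l)(\bx-\by)}\sum_j\gamma^{jk(\bw)}\theta^{A-}_{-n-j}\theta^{B-}_j .
\]
By \eqref{eq:prim}, the two sums are the elements $\theta^+_n$ and $\theta^-_{-n}$ formed from the $\Delta^-_\bw(h_{\pm j\bw})$. \qed

\subsection{Proof of Proposition~\ref{prop:AFS}}\label{app:AFS}

By \eqref{eq:prim} and \eqref{eq:expl}, the operators $\Delta^+_\be(h_\bv)$ are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
\bv&\ \tin&\ \tout\\ \hline
\be&\ U_\be+\gamma V_\be&\ U_\be+V_\be\\
-\be&\ U_{-\be}+V_{-\be}&\ U_{-\be}+\gamma^{-1}V_{-\be}\\
\bff&\ U_\bff+\sum_{j\ge0}V_{(j,1)}\theta^U_{-j\be}&\ V_\bff+\gamma^{-1}\sum_{j\ge0}U_{(j,1)}\theta^V_{-j\be}\\
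-\bff&\ V_{-\bff}+\gamma\sum_{j\ge0}\theta^V_{j\be}U_{(-j,-1)}\ &\ U_{-\bff}+\sum_{j\ge0}\theta^U_{j\be}V_{(-j,-1)}
\end{array}
\]
On $\Lambda\otimes\tH_\lambda$, Fact~\ref{fact:Fock} gives
\begin{align*}
\sum_j\theta^U_{j\be}z^j&=\Gamma_-[(\gamma^2-1)z],&\sum_j\theta^U_{-j\be}z^j&=\Gamma_+[(\sM-\oM)z/\gamma],\\
\sum_j\theta^V_{j\be}z^j&=\Exp[(\gamma-\gamma^{-1})z\oD_\lambda],&\sum_j\theta^V_{-j\be}z^j&=\Exp[(\gamma^{-1}-\gamma)z\sD_\lambda].
\end{align*}
The cases $\bv=\pm\be$ follow at once from $[p_1,\Gamma_+[f]]=-f\,\Gamma_+[f]$ and $[\partial/\partial p_1,\Gamma_-[f]]=f\,\Gamma_-[f]$.

For $\bv=\pm\bff$, after cancelling a scalar, we have to show that
\begin{align}
-\eta_1\Phi_\lambda-\Phi_\lambda\eta_0&=-\sum_{\lambda\nearrow\mu}\mathsf a_{\lambda\mu}\Phi_\mu\Gamma_+[(\sM-\oM)/\chi],\label{eq:A1}\\
-qt\,\xi_{-1}\Phi_\mu-[z^0]\Exp[(1-qt)z\oD_\mu]\,\Phi_\mu\xi(z)&=-\sM\sum_{\lambda\nearrow\mu}\mathsf b_{\lambda\mu}\Phi_\lambda,\label{eq:A2}\\
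\gamma^{-1}[z^0]\Exp[(\gamma^{-1}-\gamma)\sD_\mu/z]\,\eta(z)\Psi_\mu+\Psi_\mu\eta_1&=\sum_{\lambda\nearrow\mu}\mathsf a_{\lambda\mu}\Psi_\lambda,\label{eq:A3}\\
\xi_0\Psi_\lambda+\gamma^{-1}\Psi_\lambda\xi_{-1}&=\gamma\sM\sum_{\lambda\nearrow\mu}\mathsf b_{\lambda\mu}\Gamma_-[(\gamma-\gamma^{-1})\chi]\Psi_\mu.\label{eq:A4}
\end{align}

We have $\sD_\lambda=\sum_{\rm addable}\chi-qt\sum_{\rm removable}\chi$. Hence $\mathsf Y_\lambda(z)=\Exp[z\oD_\lambda]$ is a rational function with simple zeros and poles, and $\Exp[\sD_\lambda/z]=-z\mathsf Y_\lambda(z)$. For $\lambda\nearrow\mu$,
\begin{equation}\label{eq:res}
\Res_{z=\chi}\mathsf Y_\lambda(z)\frac{dz}z=-\mathsf a_{\lambda\mu},\qquad
\Res_{z=qt\chi}\frac1{\mathsf Y_\mu(z)}\frac{dz}z=-\sM\mathsf b_{\lambda\mu},\qquad
\chi\,\mathsf a_{\lambda\mu}\mathsf n_\lambda=\gamma\sM\,\mathsf b_{\lambda\mu}\mathsf n_\mu .
\end{equation}
The first two formulas restate the definitions. The third follows from
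\[
\sE_{\mu\mu}-\sE_{\lambda\lambda}=(\sD_\lambda/\chi-1)+(qt\chi\oD_\mu+1),\qquad \Exp[\sD_\lambda/\chi-1]=\chi\,\mathsf a_{\lambda\mu}.
\]

After normal ordering, each left-hand side in \eqref{eq:A1}--\eqref{eq:A4} has the form
\[
[z^0]\big(\psi_\infty(z)-\psi_0(z)\big)\mathcal O(z)=\sum_{z_0\ne0,\infty}\mathcal O(z_0)\Res_{z=z_0}\psi(z)\frac{dz}z,
\]
where $\psi_\infty$ and $\psi_0$ are the expansions of a rational function $\psi$ at $\infty$ and at $0$. The data are listed below; the last column uses $\sD_\mu=\sD_\lambda-\sM\chi$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
&\psi(z)&\mathcal O(z)&z_0&\text{residue}&\mathcal O(z_0)\\ \hline
\eqref{eq:A1}&\mathsf Y_\lambda(z)&{:}\Phi_\lambda\eta(z){:}&\chi&-\mathsf a_{\lambda\mu}&\Phi_\mu\Gamma_+[(\sM-\oM)/\chi]\\
\eqref{eq:A2}&1/\mathsf Y_\mu(qtz)&{:}\Phi_\mu\xi(z){:}&\chi&-\sM\mathsf b_{\lambda\mu}&\Phi_\lambda\\
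\eqref{eq:A3}&-1/(z\mathsf Y_\mu(z/\gamma))&{:}\Psi_\mu\eta(z){:}&\chi/\gamma&\gamma\sM\mathsf b_{\lambda\mu}/\chi&\frac{\mathsf n_\mu}{\mathsf n_\lambda}\Psi_\lambda\\
\eqref{eq:A4}&-(z/\gamma)\mathsf Y_\lambda(z/\gamma)&{:}\Psi_\lambda\xi(z){:}&\gamma\chi&\chi\,\mathsf a_{\lambda\mu}&\frac{\mathsf n_\lambda}{\mathsf n_\mu}\Gamma_-[(\gamma-\gamma^{-1})\chi]\Psi_\mu
\end{array}
\]
Multiply the last two columns and sum over the boxes, using the third formula in \eqref{eq:res} for the last two rows. The result is the right-hand side in each case. \qed

\end{document}
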